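\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\EE}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Bin}{\mathrm{Binom}}
\newcommand{\Poi}{\mathrm{Poisson}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\title{The Exact Competition Complexity of a Single Threshold\\ for Non-Identical Values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many additional buyers does a seller with $k$ units and one fixed price need in order to compete with a prophet? Cruz-Ossa, Perez-Salazar and Verdugo answered this question exactly for i.i.d.\ values and asked what happens when the distributions differ. We determine the exact competitive ratio of single-threshold algorithms for independent, non-identical values. Our formula holds for every $k$, for any number of draws from each distribution on either side of the comparison, and for every distribution over arrival orders. Their theorem is the case of one distribution. For a class of arrival models that includes random order, the block model and adversarial order, we show that the worst case over the number of distributions is given by one Poisson equation. In random order, heterogeneity costs nothing. In the block model, it multiplies the required competition by $1/\ln 2+O(1/k)$, up to rounding. We also find exactly when competition makes the loss exponentially small in $k$, and we compute the exponent. Otherwise the loss is of order $1/\sqrt{k}$. The analysis rests on one monotonicity property of sums of Bernoulli variables.
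\end{abstract}

\section{Introduction}

Bulow and Klemperer~\cite{BK} showed that a simple auction with more bidders can outperform an optimal one. Competition complexity measures how many more bidders are needed. For prophet inequalities, it compares an online algorithm in an enlarged market with a prophet in the original market~\cite{BCDV,BCDEFV,EG}. Single-threshold algorithms are a natural test case, since they correspond to posting one anonymous price until the supply runs out.

Cruz-Ossa, Perez-Salazar and Verdugo~\cite{CPV} solved this case for i.i.d.\ values and $k$ selections. Write
\[
Q_{m,k}(q)=\EE[\min\{k,\Bin(m,q)\}],\qquad P_k(\mu)=\EE[\min\{k,\Poi(\mu)\}].
\]
Their main theorem states that if the algorithm sees $m$ values and the prophet sees $n$, then the best single threshold has competitive ratio exactly $Q_{m,k}(k/n)/k$. It follows that, for large $n$, a ratio of $1-\varepsilon$ requires enlarging the market by the factor $\beta_k(\varepsilon)$ defined by
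\begin{equation}\label{eq:betaiid}
P_k\big(k\beta_k(\varepsilon)\big)=(1-\varepsilon)k .
\end{equation}
In particular, any fixed factor larger than one makes the loss exponentially small in $k$.

Their argument works in the quantile space of the common distribution, and they leave non-identical distributions open, both in the block model and in random order~\cite[Section 5]{CPV}. Two boundary cases were understood. Without competition, the optimal single-threshold ratio is known for every $k$ in adversarial order~\cite{CDL,JMZ} and in random order~\cite{AM}. With competition and $k=1$, the number of copies of the market that is needed is known up to constant factors~\cite{BCDEFV,EG}. We are not aware of a tight result that combines non-identical values, competition and $k\ge2$.

\paragraph{Our contribution.}
We remove the assumption of identical distributions from the main theorem of~\cite{CPV}, and we keep the answer exact. Theorem~\ref{thm:minimax} gives the competitive ratio of every finite market under every distribution over arrival orders. The optimal rule sets the price so that the expected fraction of units sold equals this ratio. We then evaluate the formula. In random order, the i.i.d.\ factor $\beta_k(\varepsilon)$ is also the answer for arbitrary independent values. In the block model, the ratio for each number of distributions is the solution of one binomial equation, and $\ell\ge2$ blocks are worth about $\ell\ln2$ i.i.d.\ copies. In adversarial order, no fixed amount of competition brings the loss below order $1/\sqrt k$. This settles the single-threshold version of the questions raised in~\cite{CPV}.

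\subsection{Problem Formulation}

A \emph{market} $\calM$ consists of $d\ge1$ types, positive integers $m_i$ and $n_i$ for each type $i\in[d]$, and a distribution over arrival orders. The algorithm faces a set $B$ of $m=\sum_i m_i$ buyers, of whom $m_i$ have type $i$. They arrive in an order drawn from the given distribution. The prophet faces $n=\sum_i n_i$ buyers, of whom $n_i$ have type $i$. We assume $m,n\ge k$.

An \emph{instance} $F=(F_1,\dots,F_d)$ assigns to each type a continuous distribution on $[0,\infty)$ with finite mean. Values are independent of one another and of the order. We write $X_i$ for a draw from $F_i$. The algorithm with threshold $T\ge0$ selects values above $T$ until it has $k$ of them, and $\ALG(F,T)$ is its expected total. The prophet obtains $\OPT(F)$, the expected sum of the $k$ largest of its $n$ values. The \emph{competitive ratio} is
\[
\gamma(\calM)=\inf_F\ \sup_{T\ge0}\ \frac{\ALG(F,T)}{\OPT(F)} .
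\]
The model of~\cite{CPV} is the case $d=1$.

Our explicit formulas concern markets with $m_i=\ell$ and $n_i=h$ for all $i$. Their \emph{competition factor} is $\beta=\ell/h$. A \emph{schedule} is a list $\calH=(H_1,\dots,H_\ell)$ of distribution functions on the real line. The $c$-th buyer of each type draws an arrival time from $H_c$, all times are independent, and ties are broken by a rule that does not see the values. We let $\gamma_d(\calH)$ be the competitive ratio under the worst tie-breaking rule, and we put $\Gamma_k(\calH)=\inf_d\gamma_d(\calH)$. There are three main examples.
\begin{itemize}[itemsep=0pt]
\item \emph{Random order:} every $H_c$ is uniform on $[0,1]$.
\item \emph{Block model:} $H_c$ is a point mass at $c$, so $\ell$ copies of the market arrive one after another.
\item \emph{Adversarial order:} every $H_c$ is a point mass at $0$.
\end{itemize}
In each of these models, the \emph{$(1-\varepsilon)$-competition complexity} is the least $\ell$ for which $\Gamma_k\ge1-\varepsilon$ when $h=1$.

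\subsection{Technical Overview of Our Results}

A threshold determines a vector $p\in[0,1]^d$ of probabilities of exceeding it. The algorithm's value depends on the expected fraction $U(p)$ of units sold, and on quantities $V_i(p)$ that count the type-$i$ buyers who find a unit in stock. Section~\ref{sec:minimax} proves that
\[
\gamma(\calM)=\min_{p\in[0,1]^d}\max\Big\{U(p),\ \min_{i}V_i(p)\Big\}.
\]
The guarantee follows from a standard decomposition of welfare. The difficulty is to build one instance that defeats all thresholds at once. We show that the marginal rate at which stock availability is traded for sales is monotone in $p$ (Lemma~\ref{lem:mono}). This lets us draw an increasing path through the minimizer along which the Lagrangian is largest at the minimizer (Lemma~\ref{lem:path}). The path describes the hard instance.

In Section~\ref{sec:schedules}, the same monotonicity reduces the minimization to two variables for every schedule, and to one equation for deterministic schedules (Theorem~\ref{thm:finite}). Section~\ref{sec:cc} treats the worst case over $d$. Let
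\[
G_k(\mu)=\PP[\Poi(\mu)<k],\qquad \bar H=\frac1\ell\sum_{c=1}^\ell H_c,\qquad Z=\bar H(\tau)\ \text{ with }\tau\sim\bar H .
\]
Thus $Z$ is the expected fraction of the market that arrives no later than a typical buyer. Theorem~\ref{thm:poisson} shows that $\Gamma_k(\calH)$ is the common value of the two sides of
\begin{equation}\label{eq:poisson}
\frac{P_k(\mu)}{k}=\beta\,\EE\big[G_k(\mu Z)\big]
\end{equation}
at the unique solution $\mu$. Theorems~\ref{thm:block} and~\ref{thm:phase} derive the consequences in Table~\ref{tab}. Throughout, $I(y)=y-1-\ln y$.

\begin{table}[ht]
\centering\small
\begin{tabular}{lcccc}
\toprule
Order & Law of $Z$ & $\Gamma_1$ & $1-\Gamma_k$ as $k\to\infty$ & Competition complexity\\
\midrule
Random & uniform on $[0,1]$ & $1-e^{-\ell}$ & $e^{-kI(\ell)+o(k)}$ & $\lceil\beta_k(\varepsilon)\rceil$\\
Block & uniform on $\{\frac1\ell,\dots,\frac\ell\ell\}$ & $1-2^{-\ell}$ & $e^{-kI(\ell\ln2)+o(k)}$ & $\approx\beta_k(\varepsilon)/\ln 2$\\
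Adversarial & $Z=1$ & $\ell/(\ell+1)$ & $\Theta(1/\sqrt k)$ & $\lceil(1-\varepsilon)/G_k(k\beta_k(\varepsilon))\rceil$\\
\bottomrule
\end{tabular}
\caption{Results for $h=1$. In the fourth column $\ell\ge2$ is fixed. The competition complexity of the block model is given exactly in Corollary~\ref{cor:cc} and estimated in Theorem~\ref{thm:block}.}
\label{tab}
\end{table}

\subsection{Related Work}

Single thresholds were analyzed by Samuel-Cahn~\cite{SC} for one selection and by Hajiaghayi, Kleinberg and Sandholm~\cite{HKS} for many. Chawla, Devanur and Lykouris~\cite{CDL} balance the fraction of units sold against the probability of having stock left, and prove that the worst case is Poisson. Jiang, Ma and Zhang~\cite{JMZ} show that this rule is optimal among single thresholds, and give tight ratios for each number of buyers. Arnosti and Ma~\cite{AM} obtain the tight ratio $P_k(k)/k$ in random order by targeting the expected number of sales. These results are the adversarial-order and random-order cases of our theorems with $\ell=h=1$.

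We borrow the decomposition of welfare and the pricing rule from these papers. Equalizing Bernoulli parameters is an idea that goes back to Hoeffding~\cite{Hoe} and is also central to~\cite{CDL,AM}. With several copies of each type, the functions involved are no longer affine in each parameter, and Lemma~\ref{lem:mono} takes the place of that property. Hard instances made of nearly constant values and one rare large value are classical, and appear in~\cite{AM,CPV}.

The competition complexity of prophet inequalities was introduced in~\cite{BCDV} for i.i.d.\ values and $k=1$. Brustle et al.~\cite{BCDEFV} introduced the block model. For $k=1$ and a single threshold, they prove that $\Theta(\log(1/\varepsilon))$ copies are needed there, with the median rule giving the upper bound, and that $\Theta(1/\varepsilon)$ copies are needed in adversarial order. Ezra and Garbuz~\cite{EG} prove the bound $\Theta(\log(1/\varepsilon))$ in random order. Both papers also treat adaptive algorithms. For several selections, adaptive algorithms with i.i.d.\ values are studied in~\cite{JMZ,BPV}, and Kong and Murthy~\cite{KM} study competition complexity for a fixed common distribution in large markets. Jiang~\cite{Jiang} analyzes thresholds that depend on the remaining stock under Poisson arrivals.

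\section{A Minimax Formulation}\label{sec:minimax}

Fix a market $\calM$. Given $p\in[0,1]^d$, let each buyer of type $i$ be \emph{active} with probability $p_i$, independently of the other buyers and of the order. Define
\begin{align*}
U(p)&=\frac1k\,\EE\big[\min\{k,\text{number of active buyers}\}\big],\\
V_i(p)&=\frac1{n_i}\sum_{a\in B\text{ of type }i}\PP[\text{fewer than $k$ active buyers precede }a].
\end{align*}
These are polynomials in $p$. In every coordinate, $U$ is nondecreasing and $V_i$ is nonincreasing. Also $V_i\le V_i(\zero)=m_i/n_i$. For an instance $F$ and a threshold $T$, let $p(T)$ be the vector with entries $1-F_i(T)$.

\begin{theorem}\label{thm:minimax}
For every market $\calM$,
\begin{equation}\label{eq:minimax}
\gamma(\calM)=\min_{p\in[0,1]^d}\max\Big\{U(p),\ \min_{i\in[d]}V_i(p)\Big\}.
\end{equation}
On every instance, the largest $T$ with $U(p(T))=\gamma(\calM)$ satisfies $\ALG(F,T)\ge\gamma(\calM)\,\OPT(F)$.
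\end{theorem}

We begin with the expressions that link $U$ and $V_i$ to the two values being compared.

\begin{proposition}\label{prop:basic}
For every instance $F$, threshold $T\ge0$ and vector $p$:
\begin{enumerate}[label=\normalfont(\alph*),itemsep=0pt]
\item $\ALG(F,T)=kT\,U(p(T))+\sum_i n_iV_i(p(T))\,\EE[(X_i-T)_+]$;
\item $\OPT(F)\le kT+\sum_i n_i\,\EE[(X_i-T)_+]$;
\item $kU(p)=\sum_i n_ip_iV_i(p)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write each selected value as $T$ plus its excess over $T$. The expected number of selections is $kU(p(T))$. Whether a unit remains when a buyer arrives is independent of that buyer's value. This gives (a). Part (b) follows from $x\le T+(x-T)_+$. Both sides of (c) equal the expected number of active buyers who have fewer than $k$ active predecessors.
\end{proof}

When $d=1$, part (c) gives $V_1(p)=kU(p)/(np)$. The minimum in~\eqref{eq:minimax} is then attained at $p=k/n$ and equals $Q_{m,k}(k/n)/k$. This is the main theorem of~\cite{CPV}.

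Let $\gamma^*$ denote the right side of~\eqref{eq:minimax}. We have $\gamma^*>0$, because $U$ vanishes only at $\zero$. At $p=\one$, part (c) gives $\min_iV_i(\one)\le k/n\le1$, so $\gamma^*\le1$.

\paragraph{Marginal rates.}
For $x\in[0,1]^B$, let $N(x)$ be a sum of independent Bernoulli variables with means $x_b$. Put
\[
f(x)=\PP[N(x)=k-1],\qquad g(x)=\PP[N(x)\le k-1].
\]
Let $x_{-b}$ be $x$ with its $b$-th coordinate replaced by $0$. Conditioning on the $b$-th variable gives
\begin{equation}\label{eq:deriv}
\frac{\partial}{\partial x_b}\EE[\min\{k,N(x)\}]=g(x_{-b}),\qquad \frac{\partial}{\partial x_b}g(x)=-f(x_{-b}).
\end{equation}
For $\theta\in[0,1]^B$, let $\theta x$ be the coordinatewise product. When $g(x)>0$, define
\[
\rho(\theta,x)=\frac{f(\theta x)}{g(x)}.
\]
The next lemma is our main tool. Its proof is in Section~\ref{sec:mono}.

\begin{lemma}\label{lem:mono}
If $x\le x'$ coordinatewise and $g(x')>0$, then $\rho(\theta,x)\le\rho(\theta,x')$ for every $\theta\in[0,1]^B$.
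\end{lemma}

Let $x=x(p)$ assign $p_j$ to each buyer of type $j$. By~\eqref{eq:deriv}, $\partial_jU(p)=(m_j/k)\,g(x_{-b})$ for any buyer $b$ of type $j$. This derivative is nonincreasing in $p$. It is positive whenever $U(p)<1$, since then $g(x)>0$.

Let $\theta^a$ be the random indicator vector of the predecessors of buyer $a$. Then $V_i(p)=n_i^{-1}\sum_a\EE[g(\theta^ax)]$, where $a$ ranges over type $i$. Wherever $\partial_jU(p)>0$, we obtain
\begin{equation}\label{eq:rate}
R_{ij}(p):=\frac{-\partial_jV_i(p)}{\partial_jU(p)}=\frac{k}{n_im_j}\sum_{a\text{ of type }i}\ \sum_{b\text{ of type }j}\EE\big[\theta^a_b\,\rho(\theta^a,x_{-b})\big].
\end{equation}
By Lemma~\ref{lem:mono}, $R_{ij}$ is nondecreasing in every coordinate of $p$.

\begin{lemma}\label{lem:path}
There are a type $i$, a weight $\alpha\in[0,1]$, and a continuous, coordinatewise nondecreasing path from $\zero$ to $\one$ along which $L:=\alpha U+(1-\alpha)V_i$ is at most $\gamma^*$.
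\end{lemma}

\begin{proof}
Choose $i$ and $p^*$ with $\max\{U(p^*),V_i(p^*)\}=\gamma^*$. If $\gamma^*=1$, take $\alpha=1$ and any path. If $\gamma^*\ge m_i/n_i$, take $\alpha=0$ and any path. We may therefore assume that $U(p^*)<1$ and $V_i(p^*)<m_i/n_i$.

The point $p^*$ minimizes $\max\{U,V_i\}$ over the cube. Hence there is $\alpha\in[0,1]$ such that
\[
L(p^*)=\gamma^*\qquad\text{and}\qquad\nabla L(p^*)\cdot(p-p^*)\ge0\quad\text{for all }p\in[0,1]^d .
\]
Indeed, if only one of $U$ and $V_i$ equals $\gamma^*$ at $p^*$, put all the weight on it. If both do, then for each $p$ the larger of $\nabla U(p^*)\cdot(p-p^*)$ and $\nabla V_i(p^*)\cdot(p-p^*)$ is nonnegative, and the minimax theorem supplies $\alpha$.

Let $J=\{j:0<p^*_j<1\}$. For $j\in J$ we have $\partial_jL(p^*)=0$ and $\partial_jU(p^*)>0$. Wherever $\partial_jU>0$,
\[
\partial_jL=\partial_jU\cdot\big(\alpha-(1-\alpha)R_{ij}\big),
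\]
and wherever $\partial_jU=0$ we have $\partial_jL\le0$. The monotonicity of $R_{ij}$ now gives, for $j\in J$,
\begin{equation}\label{eq:signs}
\partial_jL(p)\ge0\ \text{ if }p\le p^*,\qquad \partial_jL(p)\le0\ \text{ if }p\ge p^*.
\end{equation}
Take the polygonal path
\[
\zero\ \to\ \lfloor p^*\rfloor\ \to\ p^*\ \to\ \lceil p^*\rceil\ \to\ \one ,
\]
where rounding is coordinatewise. Since $U(p^*)<1$, fewer than $k$ buyers have a type with $p^*_j=1$. So $V_i$ is constant on the first segment, and $L$ is nondecreasing there. On the two middle segments only coordinates in $J$ move. By~\eqref{eq:signs}, $L$ is nondecreasing on the second segment and nonincreasing on the third. Since $V_i(p^*)<m_i/n_i$, at least $k$ buyers have a type with $p^*_j>0$. So $U=1$ on the last segment, and $L$ is nonincreasing there. The maximum of $L$ along the path is therefore $L(p^*)=\gamma^*$.
\end{proof}

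\begin{proof}[Proof of Theorem~\ref{thm:minimax}]
Fix an instance. The function $T\mapsto U(p(T))$ is continuous, equals $1$ at $T=0$, and tends to $0$. So there is a largest $T$ at which it equals $\gamma^*$. For $T'>T$ we have $U(p(T'))<\gamma^*$, and the definition of $\gamma^*$ forces $V_i(p(T'))\ge\gamma^*$ for all $i$. By continuity the same holds at $T$. Proposition~\ref{prop:basic}(a) and (b) give $\ALG(F,T)\ge\gamma^*\OPT(F)$.

For the reverse inequality, take $i$, $\alpha$ and the path from Lemma~\ref{lem:path}, and parametrize the path as $\bar p(s)$ for $s\in[0,1]$. Each $\bar p_j$ is the distribution function of a continuous random variable $S_j\in[0,1]$. Fix $\delta\in(0,1)$ and let $K=2+(1-\alpha)/(n_i\delta)$. Give each buyer of type $j$ an \emph{ordinary} value distributed as
\[
\alpha/k+\delta(1-S_j),
\]
which lies in $[0,2]$. For each buyer of type $i$, independently with probability $\delta$, replace it by a \emph{large} value that is uniform on $[K,K+1]$.

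All values are at least $\alpha/k$, and $n\ge k$. Hence
\[
\OPT(F)\ge\alpha+\big(1-(1-\delta)^{n_i}\big)(K-1),
\]
and the right side tends to $1$ as $\delta\to0$.

Now fix any threshold $T$. The probabilities that the ordinary values, before replacement, exceed $T$ form a point $p$ of the path. The selected ordinary values contribute at most $(\alpha/k+\delta)\,kU(p)$. Moreover $p(T)\ge p$: this is clear if $T\le K$, and otherwise $p=\zero$. So the large values contribute at most
\[
\delta(K+1)\,n_iV_i(p(T))\le(1-\alpha+3\delta n_i)\,V_i(p).
\]
Together these give $\ALG(F,T)\le L(p)+\delta(k+3m_i)\le\gamma^*+\delta(k+3m_i)$. Letting $\delta\to0$ proves $\gamma(\calM)\le\gamma^*$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:mono}}\label{sec:mono}

It suffices to vary one coordinate $x_b$. Let $X=N(\theta x_{-b})$ and $Y=N(x_{-b})$. For $j=1,2$, write $f_j=\PP[X=k-j]$ and $g_j=\PP[Y\le k-j]$. Then
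\[
\rho(\theta,x)=\frac{f_1-\theta_bx_b(f_1-f_2)}{g_1-x_b(g_1-g_2)} .
\]
The derivative in $x_b$ has the sign of $f_1(g_1-g_2)-\theta_b(f_1-f_2)g_1$. This is nonnegative if $f_1\le f_2$. If $f_1>f_2$, it is at least $f_2g_1-f_1g_2$. So it remains to prove
\begin{equation}\label{eq:lr}
f_1g_2\le f_2g_1 .
\end{equation}
For $k=1$ both sides vanish, so let $k\ge2$. Each of $X$ and $Y$ is a sum of $m-1\ge k-1$ Bernoulli variables, and each parameter of $X$ is at most the corresponding parameter of $Y$. By continuity we may assume that all parameters lie in $(0,1)$.

For such a sum $S$, we have $\PP[S=j]/\PP[S=j-1]=\sigma_j/\sigma_{j-1}$ for $1\le j\le m-1$, where $\sigma_j$ is the $j$-th elementary symmetric polynomial in the odds of the summands. Newton's inequalities~\cite{HLP} imply $\sigma_j^2\ge\sigma_{j-1}\sigma_{j+1}$ for nonnegative arguments. Thus the ratio is nonincreasing in $j$. It is also nondecreasing in each of the odds. Indeed, its derivative has the sign of $\tilde\sigma_{j-1}^2-\tilde\sigma_j\tilde\sigma_{j-2}\ge0$, where $\tilde\sigma$ is formed from the remaining odds and $\tilde\sigma_{-1}=0$. Therefore, for $1\le j\le k-1$,
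\[
\frac{f_1}{f_2}\le\frac{\PP[Y=k-1]}{\PP[Y=k-2]}\le\frac{\PP[Y=j]}{\PP[Y=j-1]} .
\]
Clearing denominators and summing over $j$ gives~\eqref{eq:lr}.\qed

\section{Solving the Minimax Problem for Schedules}\label{sec:schedules}

Fix a schedule $\calH$, and denote the $c$-th buyer of type $j$ by $(j,c)$. Let $W$ be the function $V_d$ obtained when type $d$ loses every tie with another type.

Under any tie-breaking rule, the $s$-th buyer of type $i$ to arrive has $s-1$ predecessors of its own type. Its other predecessors all have arrival times no later than its own. So $V_i(p)\ge W(p')$, where $p'$ is $p$ with coordinates $i$ and $d$ exchanged. Since $U$ is symmetric, Theorem~\ref{thm:minimax} gives
\begin{equation}\label{eq:UW}
\gamma_d(\calH)=\min_{p\in[0,1]^d}\max\{U(p),W(p)\}.
\end{equation}
We write $U(q,r)$ and $W(q,r)$ for the values at $p=(q,\dots,q,r)$.

\begin{theorem}\label{thm:finite}
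Let $\calH$ be a schedule and $d\ge2$.
\begin{enumerate}[label=\normalfont(\alph*)]
\item We have $\gamma_d(\calH)=\min_{q,r\in[0,1]}\max\{U(q,r),W(q,r)\}$.
\item Suppose that $d>k$ and that the $H_c$ are point masses at $t_1\le\dots\le t_\ell$. Let $\nu_s=|\{c:t_c\le t_s\}|$. Then $\gamma_d(\calH)$ is the common value of the two sides of
\begin{equation}\label{eq:binom}
\frac{Q_{\ell(d-1),k}(q)}{k}=\frac1h\sum_{s=1}^{\ell}\PP\big[\Bin(\nu_s(d-1),q)<k\big]
\end{equation}
at the unique solution $q\in(0,1)$.
\end{enumerate}
\end{theorem}

In the block model $\nu_s=s$, and in adversarial order $\nu_s=\ell$.

To prove the theorem, condition on the sorted arrival times $\tau_{(1)}\le\dots\le\tau_{(\ell)}$ of type $d$. Define
\[
\theta^s_{(j,c)}=H_c(\tau_{(s)})\quad\text{for }j<d,\qquad \theta^s_{(d,c)}=\one\{c<s\}.
\]
The remaining arrival times are independent, so $W(p)=h^{-1}\sum_s\EE[g(\theta^sx)]$ with $x=x(p)$. As in~\eqref{eq:rate}, whenever $U(p)<1$,
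\begin{equation}\label{eq:rateW}
R_j(p):=\frac{-\partial_jW(p)}{\partial_jU(p)}=\frac{k}{h\ell}\sum_{s=1}^\ell\sum_{c=1}^\ell\EE\big[\theta^s_{(j,c)}\,\rho(\theta^s,x_{-(j,c)})\big].
\end{equation}
We use the following consequence of Lemma~\ref{lem:mono}. If $g(x)>0$, then
\begin{equation}\label{eq:swap}
\theta_a=\theta_b\ \text{ and }\ x_a\le x_b\quad\Longrightarrow\quad\rho(\theta,x_{-a})\ge\rho(\theta,x_{-b}).
\end{equation}
Indeed, exchanging coordinates $a$ and $b$ of $x_{-a}$ does not change $\rho$, and the resulting vector dominates $x_{-b}$.

\begin{lemma}\label{lem:equal}
If $U(p)<1$, then there is $q\in[0,1]$ with $U(q,p_d)=U(p)$ and $W(q,p_d)\le W(p)$.
\end{lemma}

\begin{proof}
Consider the compact set of vectors $p'$ with $p'_d=p_d$, $U(p')=U(p)$ and $W(p')\le W(p)$. Choose $p'$ in this set to minimize $\max_{j<d}p'_j$. Subject to that, minimize the number of indices $j<d$ attaining the maximum.

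Suppose that $j$ attains the maximum and that $p'_i<p'_j$ for some $i<d$. All partial derivatives of $U$ are positive at $p'$. So we can slightly raise $p'_i$ and lower $p'_j$ while keeping $U$ constant and $p'_i<p'_j$. Since $\theta^s_{(i,c)}=\theta^s_{(j,c)}$, equations~\eqref{eq:rateW} and~\eqref{eq:swap} give $R_i\ge R_j$ throughout the move. The derivative of $W$ with respect to $p'_i$ along the move is $-(R_i-R_j)\,\partial_iU\le0$. Thus we remain in the set, and either the maximum or its multiplicity has decreased. This contradicts the choice of $p'$, so its first $d-1$ coordinates are equal.
\end{proof}

\begin{lemma}\label{lem:last}
Under the assumptions of Theorem~\ref{thm:finite}(b), we have $R_d\le R_1$ at every point $(q,\dots,q,r)$ where $U<1$.
\end{lemma}

\begin{proof}
Let $a=(d,1)$ and $b=(1,1)$. The vector $\theta^s$ is now the indicator of $s-1$ buyers of type $d$ and of $\nu_s\ge s$ buyers of each other type. By~\eqref{eq:rateW}, it suffices to show, for $s\ge2$, that
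\begin{equation}\label{eq:term}
(s-1)\,\rho(\theta^s,x_{-a})\le\nu_s\,\rho(\theta^s,x_{-b}).
\end{equation}
Here $\theta^s_a=\theta^s_b=1$. If $r\ge q$, then~\eqref{eq:term} follows from~\eqref{eq:swap}.

Suppose $r<q$. Since $U<1$ and $\ell(d-1)\ge k$, we have $q<1$. Let $Y$ count the active buyers other than $a$ and $b$. Conditioning on $a$ and $b$ gives
\begin{equation}\label{eq:den}
(1-r)\,g(x_{-a})-(1-q)\,g(x_{-b})=(q-r)\,\PP[Y\le k-2]\ge0 .
\end{equation}
Next consider the event that exactly $k-1$ buyers in the support of $\theta^s$ are active. It has probability $f(\theta^sx)$. Its intersection with the event that $a$ is inactive has probability $(1-r)f(\theta^sx_{-a})$. Its intersection with the event that $b$ is inactive has probability $(1-q)f(\theta^sx_{-b})$. Conditional on the event, the $\nu_s(d-1)$ buyers of types other than $d$ in the support are exchangeable. So $b$ is active with conditional probability at most $(k-1)/(\nu_s(d-1))\le1/\nu_s$. It follows that
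\[
\nu_s(1-q)f(\theta^sx_{-b})\ge(\nu_s-1)f(\theta^sx)\ge(s-1)(1-r)f(\theta^sx_{-a}).
\]
Combining this with~\eqref{eq:den} proves~\eqref{eq:term}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
If $\gamma_d(\calH)=1$, then the minimum in~\eqref{eq:UW} is attained at $p=\one$, because $W(\one)\le\min_iV_i(\one)\le1$. Otherwise a minimizer has $U<1$, and Lemma~\ref{lem:equal} applies. This proves (a).

For (b), the two sides of~\eqref{eq:binom} are $U(q,0)$ and $W(q,0)$. The first increases strictly from $0$ to $1$, and the second decreases strictly from $\beta$ to $0$. So they cross exactly once, and their common value is $\min_q\max\{U(q,0),W(q,0)\}<1$.

Take a minimizer $(q,r)$ in (a). It has $U(q,r)<1$. Decrease $r$ to $0$ while increasing $q$ so that $U$ stays constant. This is possible because $U(1,r')=1$ for all $r'$, and $U$ has positive partial derivatives wherever it is below $1$. Along this curve, the derivative of $W$ with respect to $r$ is $(R_1-R_d)\,\partial_dU$, which is nonnegative by Lemma~\ref{lem:last}. So $W$ does not increase as $r$ decreases, and the minimum is attained with $r=0$.
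\end{proof}

\section{Competition Complexity Characterization and Bounds}\label{sec:cc}

We now take the worst case over the number of types. Put $A(\mu)=\EE[G_k(\mu Z)]$. Since $Z=\bar H(\tau)$ with $\tau\sim\bar H$, we have $\PP[Z\le z]\le z$, and so $Z>0$ almost surely. Hence $A$ decreases continuously and strictly from $1$ to $0$. Also $P_k'=G_k$, so $P_k/k$ increases strictly from $0$ to $1$. Equation~\eqref{eq:poisson} therefore has a unique solution.

\begin{theorem}\label{thm:poisson}
For every $k$, $\ell$, $h$ and every schedule $\calH$,
\[
\Gamma_k(\calH)=\lim_{d\to\infty}\gamma_d(\calH)=\frac{P_k(\mu)}k ,
\]
where $\mu$ is the solution of $P_k(\mu)/k=\beta A(\mu)$.
\end{theorem}

The proof compares a finite market with a Poisson market that has the same expected sales.

\begin{proposition}\label{prop:compare}
If $U(p)=P_k(\mu')/k$ for some $\mu'\ge0$, then $W(p)\ge\beta A(\mu')$.
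\end{proposition}

\begin{proof}
Write $U_D$ and $W_D$ for the functions of the market with $D>d$ types. First we note a limit. Suppose $\ell(D-1)q_D\to\mu'$, and use the vector $(q_D,\dots,q_D,0)$. The number of active buyers with arrival time at most $t$ is a sum of independent variables $\Bin(D-1,H_c(t)q_D)$ over $c\in[\ell]$. It converges in law to $\Poi(\mu'\bar H(t))$. By bounded convergence,
\begin{equation}\label{eq:limit}
U_D(q_D,0)\to\frac{P_k(\mu')}k,\qquad W_D(q_D,0)\to\frac1h\sum_{c=1}^\ell\int G_k(\mu'\bar H(t))\,dH_c(t)=\beta A(\mu').
\end{equation}

Now extend $p$ by zeros to $\hat p\in[0,1]^D$. Then $U_D(\hat p)=U(p)$. We claim that $W(p)\ge W_D(\hat p)$. Given that $(d,c)$ arrives at time $t$, its active predecessors are among the \emph{other} active buyers with time at most $t$. Given that $(D,c)$ arrives at time $t$, its active predecessors are \emph{all} the active buyers of the original types with time at most $t$. The second count stochastically dominates the first, and both arrival times have law $H_c$. This proves the claim.

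Lemma~\ref{lem:equal} gives $q_D$ with $U_D(q_D,0)=P_k(\mu')/k$ and $W_D(\hat p)\ge W_D(q_D,0)$. For each fixed $y$ we have $Q_{M,k}(y/M)\to P_k(y)$ as $M\to\infty$, and $P_k$ is strictly increasing. Therefore $\ell(D-1)q_D\to\mu'$, and~\eqref{eq:limit} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poisson}]
Let $\Gamma=P_k(\mu)/k$. If $U(p)<\Gamma$, then $U(p)=P_k(\mu')/k$ with $\mu'<\mu$. Proposition~\ref{prop:compare} then gives $W(p)\ge\beta A(\mu')\ge\Gamma$. So $\gamma_d(\calH)\ge\Gamma$ for all $d$, by~\eqref{eq:UW}. Conversely, take $q_d=\mu/(\ell(d-1))$ for large $d$. By~\eqref{eq:limit}, both $U(q_d,0)$ and $W(q_d,0)$ tend to $\Gamma$.
\end{proof}

If $\bar H$ is continuous, then $Z$ is uniform and $A(\mu)=P_k(\mu)/\mu$. The solution is then $\mu=\beta k$, and the ratio equals the i.i.d.\ value $P_k(\beta k)/k$. For example, shuffling each block of the block model is enough to recover the i.i.d.\ guarantee. If $\bar H$ has an atom, then $Z$ strictly dominates a uniform variable, and the ratio is strictly smaller.

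In random order, the types need not be enlarged equally.

\begin{corollary}\label{cor:random}
Let $\beta>0$ be real. If the order is uniformly random and $m_i\ge\beta n_i$ for every $i$, then $\gamma(\calM)\ge P_k(\beta k)/k$. This bound is best possible.
\end{corollary}

\begin{proof}
Suppose $U(p)=P_k(\mu')/k$ with $\mu'<\beta k$. Regard each buyer as a separate type, and apply Proposition~\ref{prop:compare} with $\ell=h=1$. By symmetry, every buyer has fewer than $k$ active predecessors with probability at least $A(\mu')\ge A(\beta k)=P_k(\beta k)/(\beta k)$. Hence $V_i(p)\ge P_k(\beta k)/k$ for all $i$, and Theorem~\ref{thm:minimax} gives the bound. It is approached when $d=1$, $m=\lceil\beta n\rceil$ and $n\to\infty$.
\end{proof}

\begin{corollary}\label{cor:cc}
Let $\varepsilon\in(0,1)$ and $\mu_\varepsilon=k\beta_k(\varepsilon)$, with $\beta_k(\varepsilon)$ as in~\eqref{eq:betaiid}. The $(1-\varepsilon)$-competition complexity is
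\begin{enumerate}[label=\normalfont(\alph*),itemsep=0pt]
\item $\lceil\beta_k(\varepsilon)\rceil$ in random order;
\item the least $\ell$ with $\sum_{c=1}^\ell G_k(c\mu_\varepsilon/\ell)\ge1-\varepsilon$ in the block model;
\item $\lceil(1-\varepsilon)/G_k(\mu_\varepsilon)\rceil$ in adversarial order.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:poisson}, $\Gamma_k\ge1-\varepsilon$ if and only if $\mu\ge\mu_\varepsilon$. This is equivalent to $\beta A(\mu_\varepsilon)\ge1-\varepsilon$. Substitute $\beta=\ell$ and the three laws of $Z$ from Table~\ref{tab}.
\end{proof}

For $k=1$ and $h=1$, equation~\eqref{eq:poisson} is solved by $\mu=\ell$, $\mu=\ell\ln2$ and $\mu=\ln(\ell+1)$ in the three models. This gives the third column of Table~\ref{tab}. The constant $\ln2$ governs the block model for all $k$.

\begin{theorem}\label{thm:block}
In the block model with $h=1$, for all $k\ge1$ and $\ell\ge2$,
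\[
\Gamma_k=\frac{P_k(\ell\lambda)}k\qquad\text{for some $\lambda>0$ with }|\lambda-k\ln2|\le2 .
\]
Consequently, if $k\ge3$ and the $(1-\varepsilon)$-competition complexity $\ell^*$ exceeds one, then
\[
\frac{\beta_k(\varepsilon)}{\ln2+2/k}\le\ell^*\le\max\Big\{2,\Big\lceil\frac{\beta_k(\varepsilon)}{\ln2-2/k}\Big\rceil\Big\}.
\]
\end{theorem}

We need some elementary estimates. Let $w(y)=e^{-y}y^k/k!$. Comparing the Poisson tails with geometric series gives
\begin{equation}\label{eq:tails}
\begin{aligned}
w(y)&\le1-G_k(y)\le\frac{k}{k-y}\,w(y),\\
\frac ky\,w(y)&\le G_k(y)\le\frac{k}{y-k}\,w(y).
\end{aligned}
\end{equation}
The lower bounds hold for all $y>0$. The upper bounds hold for $y<k$ and for $y>k$, respectively. Since $k-P_k(y)=\EE[(k-\Poi(y))_+]$, we also have
\begin{equation}\label{eq:loss}
G_k(y)/k\le1-P_k(y)/k\le G_k(y).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:block}]
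By Theorem~\ref{thm:poisson}, $\lambda=\mu/\ell$ is the zero of the decreasing function
\[
\Delta(y)=\sum_{c=2}^\ell G_k(cy)+\Big(1-\frac{P_k(\ell y)}k\Big)-\big(1-G_k(y)\big).
\]
Suppose $y=k\ln2-2$ is positive. Then $w(2y)=2^ke^{-y}w(y)=e^2w(y)$, and~\eqref{eq:tails} gives
\[
\Delta(y)\ge\Big(\frac{e^2}{2\ln2}-\frac1{1-\ln2}\Big)w(y)>0 .
\]
Now let $y=k\ln2+2$. For $c\ge2$ we have $w(cy)/w(y)=(c/2^{c-1})^ke^{-2(c-1)}\le e^{-2(c-1)}$ and $k/(cy-k)\le1/(2\ln2-1)<2.6$. By~\eqref{eq:loss}, the middle term of $\Delta(y)$ is at most $G_k(2y)$. Therefore
\[
\Delta(y)\le\Big(2.6\Big(\frac1{e^2-1}+\frac1{e^2}\Big)-1\Big)w(y)<0 .
\]
This proves $|\lambda-k\ln2|\le2$. The bounds on $\ell^*$ follow because $\Gamma_k\ge1-\varepsilon$ if and only if $\ell\lambda\ge k\beta_k(\varepsilon)$.
\end{proof}

Our last result identifies the schedules for which the phase transition of~\cite{CPV} persists. Fix a schedule with $\beta>1$. Let $\omega=\PP[Z=1]$. This is the expected fraction of buyers who arrive together at the last possible time. Define
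\[
z_-=\inf\{z:\PP[Z\le z]\ge1/\beta\},\qquad z_+=\inf\{z:\PP[Z\le z]>1/\beta\},
\]
so that $1/\beta\le z_-\le z_+\le1$. The \emph{effective competition factor} is
\[
\beta^*=\frac{\ln z_+-\ln z_-}{z_+-z_-},
\]
with $\beta^*=1/z_-$ when $z_-=z_+$. Let $\varphi$ and $\Phi$ be the standard normal density and distribution function.

\begin{theorem}\label{thm:phase}
Fix a schedule with $\beta>1$, and let $k\to\infty$.
\begin{enumerate}[label=\normalfont(\alph*)]
\item If $\beta(1-\omega)\ge1$, then $\beta^*>1$ and $1-\Gamma_k=\exp(-kI(\beta^*)+o(k))$.
\item If $\beta(1-\omega)<1$, then $\sqrt k\,(1-\Gamma_k)\to\varphi(y^*)-y^*\Phi(-y^*)>0$, where $\Phi(y^*)=(\beta-1)/(\beta\omega)$.
\end{enumerate}
\end{theorem}

Thus the loss is exponentially small exactly when the buyers who arrive before the last possible time already form, in expectation, a market at least as large as the prophet's. Random order has $\beta^*=\beta$. The block model has $z_-=h/\ell$ and $z_+=(h+1)/\ell$, so $\beta^*=\ell\ln(1+1/h)$. In adversarial order with $\beta=2$, the loss is asymptotic to $1/\sqrt{2\pi k}$, which is the i.i.d.\ loss with no competition at all.

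\begin{proof}
Let $\mu_k$ solve~\eqref{eq:poisson}. If $\omega>0$, then $Z\le1-\omega$ whenever $Z<1$.

(a) We have $z_-<1$. For $\omega>0$ this follows from $\PP[Z\le1-\omega]=1-\omega\ge1/\beta$, and for $\omega=0$ it follows from $\beta>1$. Since $\beta^*$ is the average of $1/z$ over $[z_-,z_+]$, we get $\beta^*>1$.

By~\eqref{eq:tails}, \eqref{eq:loss} and Stirling's formula, for fixed $y>1$ both $G_k(ky)$ and $1-P_k(ky)/k$ equal $\exp(-kI(y)+o(k))$. For fixed $0<y<1$, the same expression gives $1-G_k(ky)$. By monotonicity and the continuity of $I$, it suffices to prove that $\mu_k/k\to\beta^*$. The function
\[
\Delta_k(y)=\beta A(ky)-P_k(ky)/k
\]
is decreasing and vanishes at $\mu_k/k$. We show that, for fixed $y$ close to $\beta^*$ and large $k$, it is positive if $y<\beta^*$ and negative if $y>\beta^*$.

First suppose $z_-=z_+$. If $y<\beta^*$, choose $z\in(z_+,1/y)$. Then
\[
\beta A(ky)\ge\beta\,\PP[Z\le z]\,G_k(kyz)\to\beta\,\PP[Z\le z]>1 .
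\]
If $y>\beta^*$, choose $z\in(1/y,z_-)$. Then $P_k(ky)/k\to1$, while
\[
\beta A(ky)\le\beta\,\PP[Z\le z]+\beta\,G_k(kyz)\to\beta\,\PP[Z\le z]<1 .
\]

Now suppose $z_-<z_+$. Then $\PP[Z\le z_-]=1/\beta$, and $Z$ has no mass in $(z_-,z_+)$. The interval $(1/z_+,1/z_-)$ contains $\beta^*$. For $y$ in this interval, write
\[
\Delta_k(y)=\Big(\beta\,\EE\big[G_k(kyZ);\,Z\ge z_+\big]+1-\frac{P_k(ky)}k\Big)-\beta\,\EE\big[1-G_k(kyZ);\,Z\le z_-\big].
\]
For every $\delta>0$, both $[z_+,z_++\delta]$ and $[z_--\delta,z_-]$ have positive mass. Also $y\ge yz_+>1>yz_-$. So the term in parentheses is $\exp(-kI(yz_+)+o(k))$, and the last term is $\exp(-kI(yz_-)+o(k))$. Finally,
\[
I(yz_+)-I(yz_-)=(z_+-z_-)(y-\beta^*),
\]
which gives the required signs.

(b) Here $\omega>0$ and $(\beta-1)/(\beta\omega)\in(0,1)$. Put $\mu=k+y\sqrt k$ with $y$ fixed. Then $P_k(\mu)/k\to1$ and $G_k(\mu Z)\to1$ on $\{Z<1\}$. By the central limit theorem, $G_k(\mu)\to\Phi(-y)$. Hence
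\[
\beta A(\mu)-P_k(\mu)/k\to\beta-1-\beta\omega\,\Phi(y).
\]
The limit is strictly decreasing in $y$ and vanishes at $y^*$, so $(\mu_k-k)/\sqrt k\to y^*$. The variables $(k-\Poi(\mu_k))/\sqrt k$ have bounded second moments. They converge in law to $\xi-y^*$, where $\xi$ is standard normal. Therefore
\[
\sqrt k\,(1-\Gamma_k)=\frac{\EE[(k-\Poi(\mu_k))_+]}{\sqrt k}\to\EE[(\xi-y^*)_+]=\varphi(y^*)-y^*\Phi(-y^*).\qedhere
\]
\end{proof}

\section{Final Remarks}

We have determined the value of competition for a single threshold with arbitrary independent values. Within the class of schedules, the loss relative to the i.i.d.\ case comes entirely from buyers whose relative order an adversary controls, and it is measured by the law of $Z$. The guarantees use only the prophet's marginal distributions, through Proposition~\ref{prop:basic}(b). They therefore remain valid when the prophet's values are correlated.

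Two questions remain. For a fixed number of types and a random schedule, Theorem~\ref{thm:finite}(a) gives the exact ratio as a minimization in two variables, and we do not have a single equation like~\eqref{eq:binom}. More substantially, our results concern one threshold. We do not determine the competition complexity of adaptive algorithms for non-identical values and $k\ge2$, for which the bounds proved here are only upper bounds.

\end{document}
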